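\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\loc}{{\rm loc}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Dv}{Div}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Minimal Entropy Conditions in Several Dimensions]{Minimal Entropy Conditions for Multidimensional Degenerate Parabolic-Hyperbolic Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Entropy solutions, minimal entropy conditions, anisotropic degenerate diffusion, transverse viscosity, uniqueness, viscosity solutions, infimal convolution, compensated compactness.}

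\begin{abstract}
We study when one entropy inequality determines the bounded entropy solutions of
$u_t+\dv F(u)=\dv(A(u)\nabla u)$ in any number of space dimensions, where the diffusion matrix $A(u)\ge0$ has a fixed kernel $N$.
We prove that one strictly convex entropy is enough if and only if $\xi\cdot F$ is convex or concave for every $\xi\in N$.
The diffusion may be nonlinear and anisotropic, and the flux in the diffusive directions is arbitrary.
In particular, the local energy inequality implies uniqueness for the Burgers equation with transverse viscosity.
We also show that one entropy gives the strong compactness of bounded approximate solutions, and that the assumption of a fixed kernel cannot be dropped.
The proof compares the primitive of the solution with a Hamilton-Jacobi flow on short time intervals. It converts this comparison into entropy inequalities by regularizing each entropy functional with respect to the maximum norm of the primitive.
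\end{abstract}

\maketitle

\section{Introduction}

This paper deals with minimal entropy conditions for scalar convection-diffusion equations in $d\ge1$ space dimensions:
\begin{align}
&u_t+\dv F(u)=\dv\big(A(u)\nabla u\big)\qquad\mbox{for $(t,X)\in(0,\infty)\times\R^d$},\label{eq}\\
&u|_{t=0}=u_0(X),\label{data}
\end{align}
with bounded initial data. The symmetric matrix $A(u)\ge0$ may be degenerate. We assume that its kernel $N$, the space of inviscid directions, does not depend on $u$. The extreme cases are the uniformly parabolic equations ($N=\{0\}$) and the hyperbolic conservation laws ($N=\R^d$). The basic intermediate case is
\begin{equation}\label{model}
u_t+f(u)_x=\Delta_yu,\qquad X=(x,y)\in\R\times\R^{d-1}.
\end{equation}
It describes the large-time behavior of convection-dominated viscous conservation laws \cite{EVZ1}. For $f(u)=\frac12u^2$, it is the Burgers equation with transverse viscosity, a model for boundary layers \cite{CGM}.

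When $N\ne\{0\}$, equation \eqref{eq} admits shocks with normals in $N$, and its weak solutions are in general not unique. For $A\equiv0$, Kruzhkov \cite{K} obtained uniqueness by imposing the entropy inequality for all convex entropies. Following the work of Vol$'$pert-Hudjaev \cite{VH} on $BV$ solutions, this theory was extended to \eqref{model} by Escobedo-V\'azquez-Zuazua \cite{EVZ2}, to isotropic degenerate diffusion by Carrillo \cite{Ca}, and to anisotropic degenerate diffusion by Chen-Perthame \cite{CP}. All these uniqueness theorems require infinitely many entropy inequalities. Physical models and approximation schemes often supply only one.

Kruzhkov asked in \cite{Problems} whether one strictly convex entropy already implies uniqueness. For $u_t+f(u)_x=0$ in one space dimension with a strictly convex flux, Panov \cite{P} proved that it does. De Lellis-Otto-Westdickenberg \cite{DOW} gave another proof, which for the Burgers equation allows unbounded solutions and an error measure in the entropy inequality. Krupa-Vasseur \cite{KV} found a relative entropy proof under a strong trace assumption. Cao-Chen \cite{CC} treated all convex fluxes and all strictly convex entropies, also with an error measure. These results concern first-order equations in one space dimension. To our knowledge, the question has not been answered for any genuinely multidimensional equation with shocks and a convex flux, even for \eqref{model} with $d=2$ and the Burgers flux.

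The proofs in \cite{P,DOW,CC} show that the primitive $h$ of $u$ is a viscosity solution of $h_t+f(h_x)=0$. For \eqref{eq}, a primitive in an inviscid direction $x$ satisfies instead
\begin{equation}\label{prim}
h_t+f(h_x)=\dv_y\int^xV\dd x',
\end{equation}
where $V\in L^2_\loc$ is the total flux in the diffusive directions $y$, taken with a minus sign. If the diffusion or the transverse flux is nonlinear, the right-hand side of \eqref{prim} is nonlocal in $x$, and no comparison principle for $h$ is available. It is also only a distribution in $y$, so it cannot be treated as a source term on the planes $y={\rm const}$.

We answer the question for all equations \eqref{eq} with a fixed kernel. Our results are the following:
\begin{enumerate}
\item[(i)] One strictly convex entropy characterizes the entropy solutions if and only if $\xi\cdot F$ is convex or concave for every $\xi\in N$ (Theorem \ref{T1}).

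\item[(ii)] The single entropy inequality is needed only up to an integrable function and the transverse divergence of an $L^2$ field. All convex entropy inequalities then follow, with the exact parabolic dissipation term (Theorem \ref{T2}).

\item[(iii)] If the flux in the inviscid direction is strictly convex, one entropy also gives the strong convergence of bounded approximate solutions (Theorem \ref{T3}).
\end{enumerate}
The condition that we impose on an additional error measure is sharp in order (Remark \ref{Rmu}). If the kernel of $A(u)$ varies with $u$, one entropy may fail to imply the others even for the Burgers flux in one dimension (Remark \ref{Rkernel}).

The proof has two parts. First, near almost every $(t,y)$, we average the solution over a transverse ball of radius $\sqrt r$ and remove the contribution of $\dv_yV$. During a time $r$, the primitive of what remains follows the Hamilton-Jacobi flow up to an error $o(r)$, uniformly in $x$. Here we use the sublevel set argument of De Lellis-Otto-Westdickenberg \cite{DOW} (see also \cite{ALR}), together with an inequality for general convex functions from Cao-Chen \cite{CC}.

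Such an error in the primitive does not control the entropy $\int\phi\,S(u)\dd x$. In the second part, which is the main new point, we replace the entropy by its infimal convolution with a large multiple of the maximum norm of the primitive. The new functional is Lipschitz in that norm, so it absorbs the error $o(r)$. Its gradient remains Lipschitz in $L^2$, with the original constant, so it can also be paired with $\dv_yV$. This regularization is a relative of the total variation denoising of Rudin-Osher-Fatemi \cite{ROF}.

In \S2, we give the definitions and state the theorems. In \S3, we collect the tools: a density lemma, a stability result for viscosity solutions, and the regularized entropies. Theorem \ref{T2} is proved in \S4, and Theorems \ref{T1} and \ref{T3} are proved in \S5.

\section{Basic Notions and Main Theorems}

All solutions take values in a fixed interval $I=[-M,M]$. We assume that $F:I\to\R^d$ and $A:I\to\R^{d\times d}$ are Lipschitz, and that
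\begin{equation}\label{kernel}
A(w)=A(w)^{\top}\ge0,\qquad \ker A(w)=N\qquad\mbox{for all $w\in I$}.
\end{equation}
Let $\Pi$ be the orthogonal projection onto $N^\perp$, and let $\nabla':=\Pi\nabla$. By continuity, there is $\kappa>0$ such that $A(w)\zeta\cdot\zeta\ge\kappa|\Pi\zeta|^2$ for all $w\in I$ and $\zeta\in\R^d$.

\begin{definition}[Weak and Entropy Solutions]\label{Dsol}
Let $\Omega\subset\R\times\R^d$ be open. A measurable function $u:\Omega\to I$ is a \emph{weak solution} of \eqref{eq} if $\nabla'u\in L^2_\loc(\Omega)$ and
$u_t+\dv F(u)=\dv(A(u)\nabla'u)$ in $\mathcal D'(\Omega)$.
For $S\in C^2(I)$, set $\mathbf Q_S(w):=\int_0^wS'F'$ and
\begin{equation}\label{DS}
\mathcal D_S(u):=S(u)_t+\dv\big(\mathbf Q_S(u)-S'(u)A(u)\nabla'u\big)+S''(u)A(u)\nabla'u\cdot\nabla'u .
\end{equation}
A weak solution is an \emph{entropy solution} if $\mathcal D_S(u)\le0$ for all convex $S\in C^2(I)$. It solves the Cauchy problem \eqref{eq}--\eqref{data} if $\Omega=(0,\infty)\times\R^d$ and $u(t,\cdot)\to u_0$ in $L^1_\loc$ as $t\to0$ outside a null set.
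\end{definition}

The requirement $\nabla'u\in L^2_\loc$ says that the dissipation in \eqref{DS} is locally finite. The entropy inequalities are those of Chen-Perthame \cite{CP}, where entropy solutions are constructed for bounded integrable data.

\begin{theorem}[Classification]\label{T1}
Under assumption \eqref{kernel}, the following are equivalent{\rm:}
\begin{enumerate}
\item[\rm(i)] For every $\xi\in N$, the function $\xi\cdot F$ is convex on $I$ or concave on $I$.

\item[\rm(ii)] For every strictly convex $\eta\in C^2(I)$ and every open set $\Omega$, each weak solution such that $\mathcal D_\eta(u)\le g$ for some $g\in L^1_\loc(\Omega)$ is an entropy solution.

\item[\rm(iii)] For some strictly convex $\eta\in C^2(I)$, the Cauchy problem has at most one weak solution with $\mathcal D_\eta(u)\le0$, whatever the data $u_0:\R^d\to I$.
\end{enumerate}
In this case, {\rm(iii)} holds for every strictly convex $\eta\in C^2(I)$.
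\end{theorem}

The main implication, from (i) to (ii), follows from a statement in which the transverse flux has no particular form. We use the variables $(t,x,y)\in\R\times\R\times\R^n$ with $n\ge1$. A \emph{box} is a set $U\times J=\{(t,y)\in U,\ x\in J\}$, where $U$ is the product of a bounded open interval and an open ball, and $J$ is a bounded open interval. Let
\[
\mathcal C_r(t,x,y):=(t-r,t+r)\times(x-r,x+r)\times B_{\sqrt r}(y).
\]

\begin{definition}[Subcritical Measures]\label{Dmu}
A Radon measure $\mu\ge0$ on an open set $\Omega\subset\R^{n+2}$ is \emph{subcritical} if, for every box $U\times J\Subset\Omega$,
\begin{equation}\label{sub}
\lim_{r\to0}\ \sup_{x\in J}\ \frac{\mu(\mathcal C_r(t,x,y))}{r^{1+n/2}}=0\qquad\mbox{for a.e. $(t,y)\in U$}.
\end{equation}
\end{definition}

Non-negative $L^1_\loc$ functions are subcritical; see Lemma \ref{Lsub}.

\begin{theorem}[One Entropy Implies All]\label{T2}
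Let $f,\eta:I\to\R$ be Lipschitz, with $f$ convex and $\eta$ strictly convex, and let $q'=\eta'f'$. Let $u:\Omega\to I$ be measurable with $\nabla_yu\in L^2_\loc(\Omega)$. Assume that, in $\mathcal D'(\Omega)$,
\begin{align}
u_t+f(u)_x&=\dv_yV,\label{H1}\\
\eta(u)_t+q(u)_x&\le\dv_yW+\mu,\label{H2}
\end{align}
where $V,W\in L^2_\loc(\Omega;\R^n)$ and $\mu$ is subcritical. Then, for every convex $S\in C^2(I)$ and $Q'=S'f'$,
\begin{equation}\label{goal}
S(u)_t+Q(u)_x\le\dv_y\big(S'(u)V\big)-S''(u)\,\nabla_yu\cdot V\qquad\mbox{in $\mathcal D'(\Omega)$}.
\end{equation}
\end{theorem}

In the last theorem, $\Dv$ is the divergence in all the variables $(t,x,y)$.

\begin{theorem}[Compactness]\label{T3}
Let $f,\eta,q$ be as in Theorem {\rm\ref{T2}}, with $f$ strictly convex. Let $u_k:\Omega\to I$ satisfy
\begin{align*}
(u_k)_t+f(u_k)_x&=\dv_yV_k+\Dv R_k,\\
\eta(u_k)_t+q(u_k)_x&\le\dv_yW_k+\Dv\tilde R_k,
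\end{align*}
where $\nabla_yu_k$, $V_k$, and $W_k$ are bounded in $L^2_\loc$, and $R_k,\tilde R_k\to0$ in $L^2_\loc$. Then, along a subsequence, $u_k\to u$ a.e. and $V_k\rightharpoonup V$ in $L^2_\loc$. The limit satisfies \eqref{H1} and all the inequalities \eqref{goal}.
\end{theorem}

\begin{remark}\label{Rburgers}
The last term in \eqref{DS} is locally integrable, so Theorem \ref{T1}(ii) allows us to omit it from the assumed inequality. For example, the Cauchy problem for $u_t+(\frac12u^2)_x=\Delta_yu$ has at most one bounded weak solution with $\nabla_yu\in L^2_\loc$ and
\[
\big(\tfrac12u^2\big)_t+\big(\tfrac13u^3\big)_x\le\Delta_y\big(\tfrac12u^2\big).
\]
Source terms $\sigma\in L^2_\loc$ are included in Theorem \ref{T2}, since they can be written locally as $\dv_yV$. Taking $u$ and $\sigma$ independent of $y$, we obtain the result for one-dimensional balance laws $u_t+f(u)_x=\sigma$.
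\end{remark}

\begin{remark}\label{Rmu}
The limit in \eqref{sub} cannot be allowed to be a small positive number. For $f=\eta=\frac12u^2$, the function $u=\varepsilon\sgn x$ satisfies \eqref{H1}--\eqref{H2} with $V=W=0$ and $\mu=\frac23\varepsilon^3\delta_{\{x=0\}}$. It violates \eqref{goal}, while the supremum in \eqref{sub} is at most $C\varepsilon^3$.
\end{remark}

\begin{remark}\label{Rkernel}
The implication from (i) to (ii) fails if the kernel is not fixed. Let $d=1$, $I=[-1,1]$, $F(w)=\frac12w^2$, and $A(w)=\max\{w,0\}$. For $0<\varepsilon<\frac12$, set $s=-1+\varepsilon$ and
\[
b(w):=F(w)-F(-1)-s(w+1)=(w+1)\Big(\frac{w+1}2-\varepsilon\Big).
\]
Since $b>0$ on $[0,1]$, the problem $\mathcal U\,\mathcal U'=b(\mathcal U)$, $\mathcal U(0)=0$, has an increasing solution with values in $[0,1]$ on some interval $[0,\zeta_0]$. Let $u=-1$ for $x<st$, and $u=\mathcal U(x-st)$ for $0<x-st<\zeta_0$. Interpret $A(u)u_x$ as $(\frac12\max\{u,0\}^2)_x$. Then $F(u)-su-A(u)u_x$ is constant, so $u$ solves \eqref{eq} in $\{x-st<\zeta_0\}$. Its dissipation $b(\mathcal U)\,\mathcal U'$ is locally integrable, and
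\[
\mathcal D_S(u)=\Big(\int_{-1}^0S'b'-S'(0)b(0)\Big)\delta(x-st)=-\Big(\int_{-1}^0S''b\Big)\delta(x-st).
\]
For any given strictly convex $\eta\in C^2(I)$, we have $\mathcal D_\eta(u)\le0$ if $\varepsilon$ is small. However, $b<0$ on $(-1,-1+2\varepsilon)$, so $u$ is not an entropy solution.

We do not treat diffusions whose kernel changes only at isolated values of $u$, such as a transverse porous medium term. Our proof needs $\nabla_yu\in L^2_\loc$.
\end{remark}

\section{Approximate Viscosity Solutions and Regularized Entropies}

In \S3 and \S4, the functions $f,\eta,q$ are as in Theorem \ref{T2}. We extend $f$ continuously to $\R$ so that it is constant on each component of $\R\setminus I$. The extension is bounded and Lipschitz, though not convex in general. Let $\ell\ge1$ be a Lipschitz constant for it.

\subsection{Subcritical measures}

\begin{lemma}\label{Lsub}
If $0\le g\in L^1_\loc(\Omega)$, then $g\dd t\dd x\dd y$ is subcritical.
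\end{lemma}

\begin{proof}
Let $U\times J\Subset\Omega$, and choose $J^+\Supset J$ with $U\times J^+\Subset\Omega$. For $m\in\mathbb N$, set $g_m(t,y):=\int_{J^+}(g-m)_+\dd x$. For $(t,y)\in U$, $x\in J$, and small $r$,
\[
\frac1{r^{1+n/2}}\int_{\mathcal C_r(t,x,y)}g\le Cmr+\frac1{r^{1+n/2}}\int_{t-r}^{t+r}\int_{B_{\sqrt r}(y)}g_m .
\]
By the Lebesgue differentiation theorem for parabolic cylinders, the upper limit in \eqref{sub} is at most $Cg_m(t,y)$ for a.e. $(t,y)$. Since $g_m\to0$ a.e. as $m\to\infty$, the lemma follows.
\end{proof}

\subsection{Approximate viscosity solutions}

Consider the Hamilton-Jacobi equation
\begin{equation}\label{HJ}
h_s+f(h_x)=0.
\end{equation}
For a bounded Lipschitz function $g$ on $\R$, let $Z_sg$ be the value at time $s$ of the viscosity solution with initial data $g$. We use three classical facts. The first two are from Crandall-Lions \cite{CL}; for the third, see \cite{Lions,KR}.
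\begin{enumerate}
\item[(Z1)] $\sup|Z_sg-Z_s\tilde g|\le\sup|g-\tilde g|$, and $\sup|Z_sg-g|\le s\sup|f|$.

\item[(Z2)] Let $R>\ell$. If $h$ and $\tilde h$ are continuous on $[0,1]\times[-R,R]$ and are viscosity solutions in the interior, then
$|h-\tilde h|(1,0)\le\max_{|x|\le R}|h-\tilde h|(0,x)$.

\item[(Z3)] $v_s:=\partial_xZ_sg$ is the Kruzhkov solution of $\partial_sv+\partial_xf(v)=0$ with data $g'$. In particular, for convex $S\in C^2(\R)$, $Q'=S'f'$, and $0\le\phi\in C^\infty_{\rm c}(\R)$,
\[
\int\phi\,S(v_s)\dd x\le\int\phi\,S(v_0)\dd x+\int_0^s\!\!\int\phi'\,Q(v_\sigma)\dd x\dd\sigma .
\]
\end{enumerate}

The convexity of $f$ and $\eta$ enters through the following inequality (see \cite[Corollary 3.5]{CC}): for $w,p\in I$,
\begin{align}
P(w,p)&:=(w-p)\big(q(w)-q(p)\big)-\big(f(w)-f(p)\big)\big(\eta(w)-\eta(p)\big)\nonumber\\
&\,=\frac12\int_p^w\!\!\int_p^w\big(f'(a)-f'(b)\big)\big(\eta'(a)-\eta'(b)\big)\dd a\dd b\ \ge\ 0.\label{P}
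\end{align}
The next proposition adapts the argument of \cite{DOW,CC} to approximate solutions. The functions $w_j$ need not converge strongly.

\begin{proposition}[Stability]\label{Pstab}
Let $D\subset\R^2$ be a bounded open rectangle with variables $(s,x)$. Let $w_j:D\to I$ be measurable, $h_j\in H^1(D)\cap C(\overline D)$, and $\Theta_j\in L^2(D;\R^2)$. Assume that $h_j\to h$ uniformly, that
\begin{equation}\label{close}
\big\|\nabla h_j-(-f(w_j),w_j)\big\|_{L^2(D)}+\big\|\Theta_j-(\eta(w_j),q(w_j))\big\|_{L^2(D)}\to0,
\end{equation}
and that $\dv\Theta_j\le\nu_j$ for measures $\nu_j\ge0$ with $\nu_j(D)\to0$. Then $h$ is a viscosity solution of \eqref{HJ} in $D$.
\end{proposition}

\begin{proof}
We argue in three steps.

\smallskip
1. By \eqref{close}, $\nabla h$ is the weak limit of $(-f(w_j),w_j)$. Hence $h$ is Lipschitz and $h_x\in I$. Since $f$ is convex on $I$, we also have $h_s+f(h_x)\le0$ a.e. By the Jensen inequality, the mollifications of $h$ are classical subsolutions. Their locally uniform limit $h$ is therefore a viscosity subsolution.

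\smallskip
2. Suppose that $h$ is not a supersolution. Then there are $\Phi\in C^1$ and $z_0\in D$ such that $h-\Phi$ has a strict local minimum, equal to $0$, at $z_0$, and
\[
\nabla\Phi(z_0)=(-f(p)-\gamma,\ p)\qquad\mbox{with $\gamma>0$}.
\]
Since $h_x\in I$, we have $p\in I$. Choose a finite subgradient $c$ of $\eta$ at $p$, and set
\[
\tilde\eta(w):=\eta(w)-\eta(p)-c(w-p),\qquad \tilde q(w):=q(w)-q(p)-c\big(f(w)-f(p)\big).
\]
The field $(\partial_xh_j,-\partial_sh_j)$ is divergence-free. Subtracting $c$ times this field and a constant vector from $\Theta_j$, we obtain $\tilde\Theta_j$ with $\dv\tilde\Theta_j\le\nu_j$ and
$\tilde\Theta_j-(\tilde\eta(w_j),\tilde q(w_j))\to0$ in $L^2(D)$.

Let $B\Subset D$ be a small disk centered at $z_0$, and set
\[
\omega:=\sup_B|\nabla\Phi-\nabla\Phi(z_0)|,\qquad\delta:=\frac12\min_{\partial B}(h-\Phi)>0.
\]
For large $j$, the function $\Psi_j:=(\delta-h_j+\Phi)_+$ on $B$ is continuous, belongs to $H^1$, and has compact support in $B$. The set $O_j:=\{\Psi_j>0\}$ contains a fixed disk around $z_0$, and $\nabla\Psi_j=-\nabla(h_j-\Phi)\mathbf 1_{O_j}$. Denote the average over $O_j$ by $\langle\cdot\rangle_j$.

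\smallskip
3. Since $\int\partial_s\Psi_j=0$, we have $\langle\partial_s(h_j-\Phi)\rangle_j=0$. By \eqref{close}, as $j\to\infty$,
\begin{equation}\label{avg1}
\gamma\le\langle f(w_j)-f(p)\rangle_j+\omega+o(1)\le\ell\,\langle|w_j-p|\rangle_j+\omega+o(1).
\end{equation}
By mollification, $\Psi_j$ is an admissible test function for $\dv\tilde\Theta_j\le\nu_j$. Thus
\[
\big\langle\nabla(h_j-\Phi)\cdot\tilde\Theta_j\big\rangle_j\le\frac{\nu_j(D)\sup\Psi_j}{|O_j|}=o(1).
\]
Observe that
\[
\big(\gamma-f(w)+f(p),\ w-p\big)\cdot\big(\tilde\eta(w),\tilde q(w)\big)=\gamma\,\tilde\eta(w)+P(w,p).
\]
It follows from \eqref{P} and \eqref{close} that
\begin{equation}\label{avg2}
\gamma\,\langle\tilde\eta(w_j)\rangle_j\le C\omega+o(1),
\end{equation}
where $C$ is independent of $B$. By strict convexity, $\tilde\eta(w)>0$ for $w\ne p$. Hence there is $K$, independent of $B$, such that $\ell|w-p|\le\frac\gamma2+K\tilde\eta(w)$ on $I$. Inserting this and \eqref{avg2} into \eqref{avg1}, and letting $j\to\infty$, we find that $\frac\gamma2\le(1+CK/\gamma)\,\omega$. This is false when $B$ is small.
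\end{proof}

\subsection{Regularized entropies}\label{Sreg}

Fix a bounded open interval $J$, a function $0\le\phi\in C^\infty_{\rm c}(J)$, and $S\in C^2(\R)$ such that
\begin{equation}\label{Sass}
S\ge0,\qquad 0<c_0\le S''\le c_1\qquad\mbox{on $\R$}.
\end{equation}
Let $Q(w):=\int_0^wS'f'$. Since $f'=0$ outside $I$, the function $Q$ is bounded and Lipschitz on $\R$. On the Hilbert space $H:=L^2(J)$, with inner product $(\cdot,\cdot)$ and norm $\|\cdot\|$, define
\[
E(v):=\int_J\phi\,S(v)\dd x,\qquad |k|_*:=\min\big\{\|\psi\|_{L^\infty(J)}\,:\,\psi'=k\big\}.
\]
Then $|\cdot|_*$ is a continuous norm on $H$. The functional $E$ is convex, and its gradient $E'(v)=\phi S'(v)$ is Lipschitz with constant $\Lambda:=c_1\sup\phi$.

\begin{lemma}\label{Lstrong}
Let $v_j,v\in H$ satisfy $|v_j-v|_*\to0$ and $\limsup E(v_j)\le E(v)$. Then
\[
E(v_j)\to E(v),\qquad\int_J\phi'\,Q(v_j)\dd x\to\int_J\phi'\,Q(v)\dd x .
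\]
\end{lemma}

\begin{proof}
Set $e_j:=\sqrt\phi\,(v_j-v)$. By \eqref{Sass},
\begin{equation}\label{taylor}
\frac{c_0}2\|e_j\|^2\le E(v_j)-E(v)-\big(\sqrt\phi\,S'(v),e_j\big)\le\frac{c_1}2\|e_j\|^2 .
\end{equation}
In particular, $e_j$ is bounded in $H$. For $\zeta\in C^\infty_{\rm c}(\{\phi>0\})$, an integration by parts gives $|(\zeta,e_j)|\le\|(\zeta\sqrt\phi)'\|_{L^1}|v_j-v|_*\to0$. Since $e_j=0$ on $\{\phi=0\}$, it follows that $e_j\rightharpoonup0$. Then \eqref{taylor} gives $\|e_j\|\to0$ and $E(v_j)\to E(v)$. The second limit follows because $Q$ is Lipschitz and $|\phi'|^2\le2\phi\sup|\phi''|$.
\end{proof}

\begin{definition}[Regularized Entropies]\label{Dreg}
For $\lambda\ge1$ and $v\in H$, set
\begin{equation}\label{G}
G_\lambda(v):=\inf_{k\in H}\big\{E(v+k)+\lambda|k|_*\big\}.
\end{equation}
\end{definition}

\begin{proposition}[Properties of $G_\lambda$]\label{PG}
The functionals $G_\lambda$ have the following properties{\rm:}
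\begin{enumerate}
\item[\rm(i)] $0\le G_\lambda\le E$, and $|G_\lambda(v)-G_\lambda(\tilde v)|\le\lambda|v-\tilde v|_*$.

\item[\rm(ii)] $G_\lambda$ is convex and differentiable. Its gradient $G_\lambda':H\to H$ is $\Lambda$-Lipschitz, and it is bounded on bounded sets uniformly in $\lambda$.

\item[\rm(iii)] For each $v\in H$, $G_\lambda(v)\to E(v)$ and $G_\lambda'(v)\rightharpoonup\phi S'(v)$ as $\lambda\to\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) This follows from \eqref{G} and the triangle inequality for $|\cdot|_*$.

\smallskip
(ii) An infimal convolution of convex functions is convex. For each $k$, the function $v\mapsto\frac\Lambda2\|v\|^2-E(v+k)-\lambda|k|_*$ is convex. Taking the supremum over $k$, we see that $\frac\Lambda2\|\cdot\|^2-G_\lambda$ is convex. A continuous convex function with this property is differentiable and has a $\Lambda$-Lipschitz gradient \cite[Theorem 18.15]{BC}. By convexity and (i), $\|G_\lambda'(v)\|\le\sup_{\|k\|\le1}E(v+k)$.

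\smallskip
(iii) Choose $k_\lambda$ with $E(v+k_\lambda)+\lambda|k_\lambda|_*\le G_\lambda(v)+\frac1\lambda\le E(v)+\frac1\lambda$. Then $|k_\lambda|_*\to0$, and Lemma \ref{Lstrong} gives $E(v+k_\lambda)\to E(v)$. Hence $G_\lambda(v)\to E(v)$. For $k\in H$ and $\sigma>0$, convexity now gives
\[
\limsup_{\lambda\to\infty}\,(G_\lambda'(v),k)\le\frac{E(v+\sigma k)-E(v)}\sigma .
\]
Letting $\sigma\to0$, and arguing in the same way for $-k$, we obtain the weak convergence.
\end{proof}

\section{Proof of Theorem \ref{T2}}

We begin with some reductions. Inequality \eqref{goal} is linear in $S$ and is not affected by adding a constant to $S$. Replacing $S$ by $S+\varepsilon w^2$, extending it to $\R$, and letting $\varepsilon\to0$ at the end, we may assume \eqref{Sass}.

Since mollifiers can be chosen in product form, it suffices to test \eqref{goal} with products $\theta(t,y)\phi(x)$ of non-negative functions with small supports. We therefore fix a box $U\times J^+\Subset\Omega$, an interval $J\Subset J^+$, and non-negative functions $\phi\in C^\infty_{\rm c}(J)$ and $\theta\in C^\infty_{\rm c}(U)$. By \eqref{H1}, after a change on a null set of times, $t\mapsto u(t,\cdot,\cdot)$ is weakly-$*$ continuous in this box.

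\subsection{Comparison with the Hamilton-Jacobi flow}

Fix $0\le\chi\in C^\infty_{\rm c}(B_1)$ with $\int\chi=1$. For small $r>0$, a bar denotes the transverse average at scale $\sqrt r$:
\[
\overline g(t,x,y):=\int g(t,x,y+\sqrt r\,y')\,\chi(y')\dd y'.
\]
Fix $(t,y)\in U$. Let $h^0$ be a primitive of $\overline u(t,\cdot,y)$ on $J^+$, extended continuously by constants to $\R$. For $0\le s\le r$ and $x\in J^+$, define
\begin{align*}
h^s(x)&:=h^0(x)-\int_0^s\overline{f(u)}(t+\sigma,x,y)\dd\sigma,\\
z^s(x)&:=\int_0^s\dv_y\overline V(t+\sigma,x,y)\dd\sigma .
\end{align*}
These functions also depend on $(t,y,r)$. We have $z^s\in L^2(J^+)$, and \eqref{H1} gives
\begin{equation}\label{split}
\partial_xh^s=\overline u(t+s,\cdot,y)-z^s .
\end{equation}
Thus $h^s\in H^1(J^+)$, and we take its continuous representative. Then
\begin{equation}\label{Lips}
\sup_{J^+}|h^s-h^{s'}|\le|s-s'|\sup|f| .
\end{equation}

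\begin{proposition}[Consistency]\label{Pcons}
For a.e. $(t,y)\in U$,
\begin{equation}\label{cons}
\sup_J|h^r-Z_rh^0|=o(r)\qquad\mbox{as $r\to0$}.
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{Lsub}, the measure
\[
\nu:=\mu+\big(|\nabla_yu|^2+|V|^2+|W|^2\big)\dd t\dd x\dd y
\]
is subcritical. Fix $(t,y)$ at which \eqref{sub} holds for $\nu$ and the interval $J^+$. It is enough to show that any sequences $r_j\to0$ and $x_j\in J$ have a subsequence along which $(h^{r_j}-Z_{r_j}h^0)(x_j)=o(r_j)$. There are three steps.

\smallskip
1. Let $R:=\ell+1$ and $D:=(0,1)\times(-R,R)$. For $(s,x,y')\in D\times B_1$, set
\[
\big(u_j,V_j,W_j\big)(s,x,y'):=\big(u,\sqrt{r_j}\,V,\sqrt{r_j}\,W\big)\big(t+r_js,\ x_j+r_jx,\ y+\sqrt{r_j}\,y'\big).
\]
Let $\mu_j$ be $r_j^{-1-n/2}$ times the image of $\mu$ in these coordinates. Then $u_j$ satisfies \eqref{H1}--\eqref{H2} in $D\times B_1$ with $V_j,W_j,\mu_j$.

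In the original variables, this domain is covered by a bounded number of cylinders $\mathcal C_{r_j}(t,x',y)$ with $x'\in J^+$. Its volume element carries the factor $r_j^{2+n/2}$. Hence, by the choice of $(t,y)$,
\begin{equation}\label{small}
\varepsilon_j:=\mu_j(D\times B_1)+\int_{D\times B_1}\big(|\nabla_{y'}u_j|^2+|V_j|^2+|W_j|^2\big)\ \longrightarrow\ 0 .
\end{equation}

\smallskip
2. Define $w_j:=\int u_j\chi\dd y'$ and $\Theta_j:=\int(\eta(u_j),q(u_j))\chi\dd y'$. By the Poincar\'e inequality in $y'$, for every Lipschitz function $g$ on $I$,
\begin{equation}\label{poinc}
\Big\|\int g(u_j)\chi\dd y'-g(w_j)\Big\|_{L^2(D)}\le C\sqrt{\varepsilon_j}.
\end{equation}
Integrating the rescaled inequality \eqref{H2} against $\chi$, we obtain
\[
\dv\Theta_j\le\nu_j:=\Big|\int W_j\cdot\nabla\chi\dd y'\Big|+\int\chi\dd\mu_j(\cdot,\cdot,y'),
\]
and $\nu_j(D)\le C(\sqrt{\varepsilon_j}+\varepsilon_j)$.

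Next, set $h_j(s,x):=r_j^{-1}\big(h^{r_js}(x_j+r_jx)-h^0(x_j)\big)$. By \eqref{split},
\[
\partial_sh_j=-\int f(u_j)\chi\dd y',\qquad\partial_xh_j=w_j+\int_0^s\!\!\int V_j\cdot\nabla\chi\dd y'\dd\sigma .
\]
The last integral is at most $C\sqrt{\varepsilon_j}$ in $L^2(-R,R)$, uniformly in $s$. Together with \eqref{poinc}, this gives \eqref{close}. Together with \eqref{Lips}, it gives
\[
|h_j(s,x)-h_j(s',x')|\le C\big(|s-s'|+|x-x'|+\sqrt{\varepsilon_j}\,|x-x'|^{1/2}\big).
\]
Since $h_j(0,0)=0$, a subsequence of $h_j$ converges uniformly on $\overline D$. By Proposition \ref{Pstab}, its limit $h$ is a viscosity solution of \eqref{HJ} in $D$.

\smallskip
3. Let $g_j(x):=r_j^{-1}(h^0(x_j+r_jx)-h^0(x_j))$ for $x\in\R$. Then $g_j=h_j(0,\cdot)$ on $[-R,R]$. By (Z2),
\[
|h(1,0)-Z_1g_j(0)|\le\max_{|x|\le R}|h(0,x)-g_j(x)|\to0 .
\]
Equation \eqref{HJ} is invariant under this rescaling. Therefore
\[
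\frac{(h^{r_j}-Z_{r_j}h^0)(x_j)}{r_j}=h_j(1,0)-Z_1g_j(0)\to0 .\qedhere
\]
\end{proof}

\subsection{Entropy inequalities}

We use the notation of \S\ref{Sreg}, and regard $u$ as a function of $(t,y)$ with values in $H=L^2(J)$. From now on, $r$ tends to $0$ along a fixed sequence. The rest of the proof has four steps.

\smallskip
1. Define the elements of $H$
\[
a_r:=\partial_xh^0=\overline u(t,y),\qquad b_r:=\partial_xh^r=\overline u(t+r,y)-z^r,
\]
and the measurable functions
\[
B_{\lambda,r}(t,y):=\frac{G_\lambda(b_r)-G_\lambda(a_r)}r,\qquad B_\lambda:=\limsup_{r\to0}B_{\lambda,r}.
\]
By \eqref{Lips} and Proposition \ref{PG}(i),
\begin{equation}\label{Bbound}
|B_{\lambda,r}|\le\lambda\sup|f| .
\end{equation}
We claim that, with $C_1:=\|\phi'\|_{L^1}\sup|Q|$, for a.e. $(t,y)\in U$,
\begin{equation}\label{claim}
B_\lambda\le C_1\quad\mbox{for all $\lambda$},\qquad\limsup_{\lambda\to\infty}B_\lambda\le\int_J\phi'\,Q(u)\dd x .
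\end{equation}

\smallskip
2. To prove \eqref{claim}, fix $(t,y)$ such that \eqref{cons} holds and $a_r\to v:=u(t,y)$ in $H$. Almost every point has these properties. Fix $\lambda$ as well.

Bounded functions are dense in $H$, so we can choose $k\in L^\infty(J)$, depending on $r$, such that
\begin{equation}\label{near}
E(a_r+k)+\lambda|k|_*\le G_\lambda(a_r)+r^2 .
\end{equation}
Let $\psi$ be a primitive of $k$ with $\sup_J|\psi|=|k|_*$, extended continuously by constants to $\R$. Let $v_s\in H$ be the restriction of $\partial_xZ_s(h^0+\psi)$ to $J$, so that $v_0=a_r+k$. By (Z1) and \eqref{cons},
\[
|v_r-b_r|_*\le\sup_J|Z_r(h^0+\psi)-h^r|\le|k|_*+o(r).
\]
Using Proposition \ref{PG}(i), then (Z3), and then \eqref{near}, we obtain
\begin{align}
G_\lambda(b_r)&\le E(v_r)+\lambda|k|_*+o(r)\nonumber\\
&\le E(a_r+k)+\lambda|k|_*+\int_0^r\!\!\int_J\phi'\,Q(v_s)\dd x\dd s+o(r)\nonumber\\
&\le G_\lambda(a_r)+\int_0^r\!\!\int_J\phi'\,Q(v_s)\dd x\dd s+o(r).\label{step}
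\end{align}
This proves the first part of \eqref{claim}.

For the second part, let $C_2:=1+\|\phi\|_{L^1}\max_IS$. For $r\le1$, \eqref{near} gives $\lambda|k|_*\le C_2$ and $E(v_0)\le E(a_r)+r^2$. By (Z1) and (Z3), for $0\le s\le r$,
\[
|v_s-a_r|_*\le\frac{C_2}\lambda+r\sup|f|,\qquad E(v_s)\le E(a_r)+r^2+C_1r .
\]
Since $a_r\to v$ in $H$, for small $r$ all these $v_s$ belong to the set
\[
\mathcal K_\lambda:=\Big\{\tilde v\in H\,:\,|\tilde v-v|_*\le\frac{2C_2}\lambda,\ \ E(\tilde v)\le E(v)+\frac1\lambda\Big\}.
\]
By \eqref{step}, $B_\lambda(t,y)\le\sup_{\tilde v\in\mathcal K_\lambda}\int_J\phi'Q(\tilde v)\dd x$. By Lemma \ref{Lstrong}, this supremum tends to $\int_J\phi'Q(v)\dd x$ as $\lambda\to\infty$. This completes the proof of \eqref{claim}.

\smallskip
3. We now let $r\to0$ with $\lambda$ fixed. Set
\[
p_r(t,y):=G_\lambda'\big(\overline u(t+r,y)\big),\qquad V_r(t,y):=\frac1r\int_0^r\overline V(t+\sigma,y)\dd\sigma,
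\]
so that $z^r=r\dv_yV_r$. By convexity, $G_\lambda(\overline u(t+r,y))-G_\lambda(b_r)\le(p_r,z^r)$. Therefore
\[
\frac{G_\lambda(\overline u(t+r,y))-G_\lambda(\overline u(t,y))}r\le(p_r,\dv_yV_r)+B_{\lambda,r}.
\]
Since $G_\lambda'$ is $\Lambda$-Lipschitz, difference quotients show that $\nabla_yp_r$ is bounded in $L^2$ near ${\rm supp}\,\theta$, uniformly in $r$ and $\lambda$. We may thus multiply by $\theta$, integrate over $U$, and integrate by parts:
\[
\int_U\frac{\theta(t-r,y)-\theta(t,y)}r\,G_\lambda(\overline u)+\int_U\big(\nabla_y(\theta p_r),V_r\big)\le\int_U\theta B_{\lambda,r}.
\]
Here the inner product includes the sum over the $n$ components.

Near ${\rm supp}\,\theta$, we have $\overline u\to u$, $p_r\to G_\lambda'(u)$, and $V_r\to V$ strongly in $L^2$. Hence $\nabla_y(\theta p_r)\rightharpoonup\nabla_y(\theta G_\lambda'(u))$ in $L^2$, and this limit is bounded in $L^2$ uniformly in $\lambda$. By \eqref{Bbound} and the Fatou lemma,
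\begin{equation}\label{Glam}
-\int_U\theta_t\,G_\lambda(u)+\int_U\big(\nabla_y(\theta G_\lambda'(u)),V\big)\le\int_U\theta B_\lambda .
\end{equation}

\smallskip
4. Finally, let $\lambda\to\infty$ through the integers. By Proposition \ref{PG} and dominated convergence, $G_\lambda(u)\to E(u)$ in $L^1(U)$, and $G_\lambda'(u)\rightharpoonup\phi S'(u)$ in $L^2(U;H)$. By the uniform bound in Step 3,
\[
\nabla_y\big(\theta G_\lambda'(u)\big)\rightharpoonup\nabla_y\big(\theta\phi S'(u)\big)\qquad\mbox{in $L^2$}.
\]
On the right-hand side of \eqref{Glam}, we apply \eqref{claim} and the Fatou lemma. The result is
\[
\int\Big(-\theta_t\phi\,S(u)-\theta\phi'\,Q(u)+\phi\,S'(u)V\cdot\nabla_y\theta+\theta\phi\,S''(u)\nabla_yu\cdot V\Big)\dd t\dd x\dd y\le0 .
\]
This is \eqref{goal} tested with $\theta\phi$. Theorem \ref{T2} is proved. \qed

\section{Proof of Theorems \ref{T1} and \ref{T3}}

\subsection{Sufficiency of one entropy}

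We prove that (i) implies (ii) in Theorem \ref{T1}. We may assume that $N\ne\{0\}$ and $N^\perp\ne\{0\}$. Indeed, we can add two variables on which $u$ does not depend, both with zero flux, one with unit diffusion and one with none.

\smallskip
1. The functions $\xi\cdot F$, $\xi\in N$, span a space of dimension at most one modulo affine functions. Otherwise, take two of them, $f_1$ and $f_2$, that are independent modulo affine functions. For $\alpha\in[0,\pi]$, the function $f_1\cos\alpha+f_2\sin\alpha$ is convex or concave, but not both. These two alternatives define disjoint closed sets covering $[0,\pi]$, one containing $0$ and the other $\pi$. This is impossible. Consequently,
\[
F(w)-\Pi F(w)=f(w)\,e+w\,b+c,
\]
where $f$ is convex and Lipschitz, $e,b,c\in N$, and $|e|=1$.

\smallskip
2. The change of variables $X\mapsto X-tb$ reduces the problem to the case $b=0$. Write $X=xe+z+y$ with $z\in N\cap e^\perp$ and $y\in N^\perp$. The equation becomes \eqref{H1} with
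\[
V:=A(u)\nabla_yu-\Pi F(u).
\]
For $S\in C^2(I)$, the function $S'\Pi F-\Pi\mathbf Q_S$ has derivative $S''\Pi F$. The chain rule in $y$ then shows that
\begin{equation}\label{rewrite}
\mathcal D_S(u)=S(u)_t+Q(u)_x-\dv_y\big(S'(u)V\big)+S''(u)\nabla_yu\cdot V .
\end{equation}
Thus $\mathcal D_\eta(u)\le g$ implies \eqref{H2} with $W:=\eta'(u)V$ and $\mu:=|g-\eta''(u)\nabla_yu\cdot V|\in L^1_\loc$.

No derivative in $z$ appears in \eqref{H1} or \eqref{H2}. Using a countable dense family of test functions, we see that they hold on almost every slice $z={\rm const}$. On almost every slice, $\nabla_yu$, $V$, and $W$ belong to $L^2_\loc$, and $\mu$ belongs to $L^1_\loc$. By Lemma \ref{Lsub} and Theorem \ref{T2}, inequality \eqref{goal} holds on these slices. Integrating in $z$ and using \eqref{rewrite}, we obtain $\mathcal D_S(u)\le0$ for every convex $S\in C^2(I)$.

\subsection{Uniqueness}

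To see that (ii) implies (iii) for every $\eta$, we need the uniqueness of entropy solutions. This is the doubling argument of \cite{K,CP}. We recall it because our data need not be integrable.

Let $u=u(t,X)$ and $v=v(\tilde t,\tilde X)$ be entropy solutions. Denote the gradients $\nabla'$ in $X$ and $\tilde X$ by $\nabla_1$ and $\nabla_2$, and set $p:=\nabla_1u$ and $\tilde p:=\nabla_2v$. Let $\beta_\delta\in C^2(\R)$ be even and convex, with $\beta_\delta(0)=0$, $\beta_\delta'=\sgn$ outside $(-\delta,\delta)$, and $\beta_\delta''\le2/\delta$.

We use the entropy $\beta_\delta(\cdot-v)$ for $u$ and the entropy $\beta_\delta(\cdot-u)$ for $v$, with the same test function $\Psi\ge0$. Adding the two inequalities and integrating by parts, we find that a sum of first-order terms and
\begin{align*}
&-\iint\beta_\delta'(u-v)\big(A(u)p-A(v)\tilde p\big)\cdot(\nabla_1+\nabla_2)\Psi\\
&\qquad-\iint\beta_\delta''(u-v)\big(A(u)p-A(v)\tilde p\big)\cdot(p-\tilde p)\,\Psi
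\end{align*}
is non-negative. The second line is at most $C\delta$, because $A$ is Lipschitz and
\[
\big(A(u)p-A(v)\tilde p\big)\cdot(p-\tilde p)\ge-\frac1{4\kappa}|A(u)-A(v)|^2|\tilde p|^2 .
\]
As $\delta\to0$, the first line tends to $\iint\mathcal A(u,v):(\nabla_1+\nabla_2)^2\Psi$, where $\mathcal A(u,v):=\sgn(u-v)\int_v^uA$. Concentrating $\Psi$ on the diagonal in the usual way, we obtain
\[
|u-v|_t+\dv\big(\sgn(u-v)(F(u)-F(v))\big)\le\sum_{i,j}\partial_i\partial_j\mathcal A_{ij}(u,v).
\]
Both fluxes are bounded by $C|u-v|$. We test with $\exp(-\sqrt{1+|X|^2})$ and apply the Gronwall inequality. It follows that $u=v$ if the initial data agree.

\subsection{Necessity of the convexity condition}

We prove that (iii) implies (i). Suppose that $f:=\xi\cdot F$ is neither convex nor concave for some unit vector $\xi\in N$.

\smallskip
1. We first find $a<b$ in $I$ such that the graph of $f$ has points strictly above and strictly below its chord over $[a,b]$. Let $(\alpha,\beta)$ be a component of the set where $f$ exceeds its convex envelope. After subtracting an affine function, we have $f\ge0$ on $I$, $f(\alpha)=f(\beta)=0$, and $f>0$ on $(\alpha,\beta)$.

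If $\alpha>-M$, take $a$ slightly less than $\alpha$ and $b$ slightly less than $\beta$. The chord is then above the graph at $\alpha$ and below it at $\frac12(\alpha+\beta)$. The case $\beta<M$ is symmetric. In the remaining case, $f$ lies strictly above its chord over $I$ at all interior points. The same argument applies to $-f$, and the remaining case cannot occur for both $f$ and $-f$.

\smallskip
2. Let $s$ be the slope of this chord, and set $m(w):=f(w)-f(a)-s(w-a)$. For either ordering $\{u_-,u_+\}=\{a,b\}$, define $u:=u_\pm$ for $\pm(\xi\cdot X-st)>0$. Then $\nabla'u=0$, $u$ is a weak solution, and
\[
\mathcal D_S(u)=-\Big(\int_{u_-}^{u_+}S''(w)\,m(w)\dd w\Big)\,\delta(\xi\cdot X-st).
\]
Given $\eta$, choose the ordering so that $\mathcal D_\eta(u)\le0$. Since $m$ takes both signs on $(a,b)$, the function $u$ is not an entropy solution.

On the other hand, the one-dimensional Kruzhkov solution with flux $f$ and the same Riemann data, regarded as a function of $(t,\xi\cdot X)$, is an entropy solution of \eqref{eq}. It is a second solution of the same Cauchy problem with $\mathcal D_\eta\le0$. Hence (iii) fails, and Theorem \ref{T1} is proved. \qed

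\subsection{Compactness}

We prove Theorem \ref{T3} by reducing it to the one-dimensional compensated compactness argument \cite{Tartar,ChenLu}. Pass to a subsequence such that $V_k\rightharpoonup V$, $W_k\rightharpoonup W$, and $u_k$ generates a Young measure. Denote the averages with respect to this measure by $\langle\cdot\rangle$. All statements below are local in $\Omega$.

\smallskip
1. The difference between the two sides of the entropy inequality is non-negative and bounded in $H^{-1}$. It is therefore a bounded sequence of measures. Let a bar now denote mollification in $y$ at a fixed scale $\rho$. Then $\dv_y\overline{V_k}$ and $\dv_y\overline{W_k}$ are bounded in $L^2$. By Murat's lemma (see \cite{Tartar}), the sequences
\[
\partial_t\overline{u_k}+\partial_x\overline{f(u_k)},\qquad\partial_t\overline{\eta(u_k)}+\partial_x\overline{q(u_k)}
\]
are precompact in $H^{-1}$. The $y$-derivatives of the four mollified functions are uniformly bounded. Hence the div-curl lemma \cite{Murat,Tartar} applies in $\R^{n+2}$ to the fields $(\overline{u_k},\overline{f(u_k)},0)$ and $(\overline{q(u_k)},-\overline{\eta(u_k)},0)$.

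For Lipschitz $g$, we have $\|\overline{g(u_k)}-g(u_k)\|_{L^2}\le C\rho$ uniformly in $k$. Letting $k\to\infty$ and then $\rho\to0$, we obtain
\begin{equation}\label{comm}
\langle w\,q-f\eta\rangle-\langle w\rangle\langle q\rangle+\langle f\rangle\langle\eta\rangle=0\qquad\mbox{a.e.}
\end{equation}

\smallskip
2. Set $u:=\langle w\rangle$. As in \cite[Proposition 3.2]{CC}, the left-hand side of \eqref{comm} equals
\[
\langle P(\cdot,u)\rangle+\big(\langle f\rangle-f(u)\big)\big(\langle\eta\rangle-\eta(u)\big).
\]
Both terms are non-negative, by \eqref{P} and the Jensen inequality. Since $f$ and $\eta$ are strictly convex, the Young measure is a Dirac mass. Thus $u_k\to u$ a.e. along a further subsequence. The limit satisfies $\nabla_yu\in L^2_\loc$ and \eqref{H1}--\eqref{H2} with $\mu=0$. Theorem \ref{T2} now gives \eqref{goal}, and Theorem \ref{T3} is proved. \qed

\begin{thebibliography}{99}

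\bibitem{ALR} L. Ambrosio, M. Lecumberry, and T. Rivi\`ere, \emph{A viscosity property of minimizing micromagnetic configurations}, Comm. Pure Appl. Math. \textbf{56} (2003), 681--688.

\bibitem{Problems} V. I. Arnol$'$d, M. I. Vishik, Yu. S. Il$'$yashenko, A. S. Kalashnikov, V. A. Kondrat$'$ev, S. N. Kruzhkov, E. M. Landis, V. M. Millionshchikov, O. A. Oleinik, A. F. Filippov, and M. A. Shubin, \emph{Some unsolved problems in the theory of differential equations and mathematical physics}, Russian Math. Surveys \textbf{44} (1989), no. 4, 157--171.

\bibitem{BC} H. H. Bauschke and P. L. Combettes, \emph{Convex Analysis and Monotone Operator Theory in Hilbert Spaces}, Springer, New York, 2011.

\bibitem{CC} G. Cao and G.-Q. G. Chen, \emph{Minimal entropy conditions for scalar conservation laws with general convex fluxes}, Quart. Appl. Math. \textbf{81} (2023).

\bibitem{Ca} J. Carrillo, \emph{Entropy solutions for nonlinear degenerate problems}, Arch. Ration. Mech. Anal. \textbf{147} (1999), 269--361.

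\bibitem{ChenLu} G.-Q. Chen and Y.-G. Lu, \emph{The study on application way of the compensated compactness theory}, Chinese Sci. Bull. \textbf{34} (1989), 15--19.

\bibitem{CP} G.-Q. Chen and B. Perthame, \emph{Well-posedness for non-isotropic degenerate parabolic-hyperbolic equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{20} (2003), 645--668.

\bibitem{CGM} C. Collot, T.-E. Ghoul, and N. Masmoudi, \emph{Singularity formation for Burgers' equation with transverse viscosity}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{55} (2022).

\bibitem{CL} M. G. Crandall and P.-L. Lions, \emph{Viscosity solutions of Hamilton-Jacobi equations}, Trans. Amer. Math. Soc. \textbf{277} (1983), 1--42.

\bibitem{DOW} C. De Lellis, F. Otto, and M. Westdickenberg, \emph{Minimal entropy conditions for Burgers equation}, Quart. Appl. Math. \textbf{62} (2004), 687--700.

\bibitem{EVZ1} M. Escobedo, J. L. V\'azquez, and E. Zuazua, \emph{A diffusion-convection equation in several space dimensions}, Indiana Univ. Math. J. \textbf{42} (1993), 1413--1440.

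\bibitem{EVZ2} M. Escobedo, J. L. V\'azquez, and E. Zuazua, \emph{Entropy solutions for diffusion-convection equations with partial diffusivity}, Trans. Amer. Math. Soc. \textbf{343} (1994), 829--842.

\bibitem{KR} K. H. Karlsen and N. H. Risebro, \emph{A note on front tracking and the equivalence between viscosity solutions of Hamilton-Jacobi equations and entropy solutions of scalar conservation laws}, Nonlinear Anal. \textbf{50} (2002), 455--469.

\bibitem{KV} S. G. Krupa and A. F. Vasseur, \emph{On uniqueness of solutions to conservation laws verifying a single entropy condition}, J. Hyperbolic Differ. Equ. \textbf{16} (2019), 157--191.

\bibitem{K} S. N. Kruzhkov, \emph{First order quasilinear equations in several independent variables}, Math. USSR-Sb. \textbf{10} (1970), 217--243.

\bibitem{Lions} P.-L. Lions, \emph{Generalized Solutions of Hamilton-Jacobi Equations}, Pitman, Boston, 1982.

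\bibitem{Murat} F. Murat, \emph{Compacit\'e par compensation}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. \textbf{5} (1978), 489--507.

\bibitem{P} E. Yu. Panov, \emph{Uniqueness of the solution of the Cauchy problem for a first order quasilinear equation with one admissible strictly convex entropy}, Math. Notes \textbf{55} (1994), 517--525.

\bibitem{ROF} L. I. Rudin, S. Osher, and E. Fatemi, \emph{Nonlinear total variation based noise removal algorithms}, Phys. D \textbf{60} (1992), 259--268.

\bibitem{Tartar} L. Tartar, \emph{Compensated compactness and applications to partial differential equations}, Nonlinear Analysis and Mechanics: Heriot-Watt Symposium, Vol. IV, Pitman, Boston, 1979, pp. 136--212.

\bibitem{VH} A. I. Vol$'$pert and S. I. Hudjaev, \emph{The Cauchy problem for second order quasilinear degenerate parabolic equations}, Mat. Sb. (N.S.) \textbf{78(120)} (1969), 374--396.

\end{thebibliography}

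\end{document}
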